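\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sen}{\mathbb S}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qpb}{\overline{\QQ}_p}
\newcommand{\vp}{\varphi}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\DdR}{\mathbb D_{\mathrm{dR}}}
\newcommand{\BdR}{\mathbb B^+_{\mathrm{dR}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
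\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Critical $L$-values over the Universal Deformation Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The newforms lifting a given mod $p$ Galois representation, of all weights and
of finite or infinite slope, lie on the Sen-null hypersurface in its universal
deformation space. We consider the critical values $L(f,\chi,s)$, where $\chi$
is a character of sufficiently large $p$-power conductor and
$s=\theta k+\mathrm{const}$ depends linearly on the weight $k$ of $f$. For a
generic residual representation, we prove that these values are interpolated by
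rigid analytic functions on the affinoids of this hypersurface if and only if
$\theta\in\ZZ[1/p]$. In particular, the twisted central values have such an
interpolation when $p=2$, and have none when $p$ is odd. The construction
requires no ordinarity, finite slope or Panchishkin condition. It rests on an
interpolation of the dual exponential map in families of
$(\vp,\Gamma)$-modules which need not be trianguline.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $f$ be a newform of weight $k\ge2$ and let $p$ be a prime. The $p$-adic
$L$-function of Amice--V\'elu \cite{AV} and Vi\v{s}ik \cite{Vis} depends on $f$
together with a refinement, that is, a non-zero eigenvalue of $U_p$. Once a
refinement has been chosen, $f$ moves in a one-parameter family, and its
$p$-adic $L$-function moves with it. For ordinary families this is due to Mazur
and Kitagawa \cite{Kit}. For Coleman families it is due to Stevens, Panchishkin
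\cite{Panch}, Emerton \cite{Eme} and Bella\"iche \cite{Bel}.

The Galois representation of $f$ has many more deformations than these. Its
universal deformation space has dimension at least three, and all newforms
congruent to $f$ lie on the \emph{Sen-null} hypersurface, where one of the
Hodge--Tate--Sen weights is zero. The Coleman families trace out infinitely many
curves on this hypersurface, which cross at the points having two refinements.
This is the infinite fern of Gouv\^ea and Mazur \cite{GM,Maz}. The hypersurface
also contains newforms which are supercuspidal at $p$, and these have no
refinement at all.

Whether there is a $p$-adic $L$-function on a space of this size has remained
unclear; see for instance the discussion of universal $p$-adic $L$-functions in
\cite{Buy}. The general conjectures predict one only for a family satisfying the
Panchishkin condition, which asks for a subobject of a specified rank at $p$.
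Loeffler \cite{Loe} has proposed that this condition determines the largest
spaces on which $p$-adic $L$-functions are defined, and the universal
two-dimensional family does not satisfy it. The examples over full deformation
spaces in \cite{Loe,HL} are Rankin--Selberg $L$-functions, in which a second,
ordinary, factor provides the subobject.

The global ingredient of a construction is available: Nakamura \cite{Nak} and
Colmez--Wang \cite{CW} have interpolated Kato's zeta elements \cite{Kat} over the
deformation space. What is missing is a local map which turns this cohomology
class into critical values, at a point which moves with the weight. Two earlier
results come close to this. Rodrigues Jacinto \cite{RJ} interpolates the dual
exponential maps of the twists of a \emph{single} de Rham representation, near
sufficiently ramified characters. Burungale, Kobayashi, Nakamura and Ota
\cite{BKNO} show that, in generic self-dual families of rank two, the Bloch--Kato
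subgroup is always one of two Lagrangian lines. Their method uses self-duality,
which is lost on twisting by a character that is not quadratic.

\subsection{Statement of the main results}\label{mainresults}

In this paper we ask which families of twisted critical values extend
analytically from the newforms to the Sen-null hypersurface. For families in
which the critical point depends linearly on the weight, we give a necessary and
sufficient condition.

Let $N\ge3$ be prime to $p$. Let $\TT$ be the localization, at a maximal ideal
$\fm$, of the Hecke algebra acting on the completed cohomology of the modular
curves $Y(Np^a)$, $a\ge0$. We assume that the residual representation $\bar\rho$
is absolutely irreducible, so there is a representation
$\rho:G_\QQ\to\GL_2(\TT)$. Let $\fX$ be the rigid generic fibre of $\TT$. This is
the pro-modular part of the universal deformation space of $\bar\rho$. Let
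$\fX_0\subset\fX$ be the reduced subspace on which $0$ is a Sen weight of $\rho$,
and let $w\in\cO(\fX_0)$ be the other Sen weight.

For a newform $f=\sum a_nq^n$ of weight $k\ge2$, let $V_f^*$ be its Galois
representation, normalized so that an arithmetic Frobenius at $\ell$ has trace
$a_\ell$. We say that $f$ \emph{occurs in $\fX$} if $V_f^*$ is the specialization
of $\rho$ at a point $x_f$. Then $x_f\in\fX_0$ and $w(x_f)=k-1$. The level of $f$
may be divisible by any power of $p$. For a Dirichlet character $\chi$ of
conductor $p^m>1$ and an integer $1\le s\le k-1$, put
\begin{equation}\label{Lalg}
 \Lalg(f,\chi,s)=\frac{p^{ms}\,(s-1)!}{\tau(\chi^{-1})}\cdot
 \frac{L^{(Np)}(f,\chi^{-1},s)}{(-2\pi\sqrt{-1})^{s-1}\,\Omega_f^\pm},
 \qquad \pm=(-1)^{s-1}\chi(-1).
\end{equation}
Here $\tau$ is the Gauss sum, the superscript $(Np)$ means that the Euler factors
at the primes dividing $Np$ are removed, and $\Omega_f^\pm$ are complex periods
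which make these numbers algebraic.

\begin{definition}\label{ray}
A \emph{ray} is a set of pairs
\[ R=\{(k,s)=(k_0+Qu,\;s_0+Bu):u\in\ZZ_{\ge0}\}, \]
where $k_0,s_0,Q,B$ are integers with $1\le s_0\le k_0-1$, $Q>0$, $0\le B\le Q$
and $2(p-1)\mid B$. Its \emph{slope} is $\theta=B/Q$. We write $\fX_R$ for the
open subspace of $\fX_0$ on which $|w+1-k_0|\le|Q|$.
\end{definition}

The divisibility condition on $B$ only keeps signs and Teichm\"uller characters
constant. Every arithmetic progression of critical pairs $(k,s)$ is a finite
union of rays. The central points $(k,k/2)$ form finitely many rays of slope
$1/2$.

\begin{definition}\label{interpolation}
Let $U\subset\fX_R$ be an affinoid subdomain. A \emph{$p$-adic $L$-function for
$R$ on $U$} consists of functions $\cL_\chi\in\Qpb\otimes\cO(U)$, one for each
character $\chi$ of sufficiently large $p$-power conductor, with the following
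property. For every $(k,s)\in R$ and every newform $f$ of weight $k$ with
$x_f\in U$, there are constants $\Omega_p^\pm(f)\in\Qpb^\times$ such that
\[ \cL_\chi(x_f)=\Omega_p^{\chi(-1)}(f)\cdot\Lalg(f,\chi,s)
   \qquad\text{for all these $\chi$.} \]
\end{definition}

As in the theorem of Mazur and Kitagawa, the point is that the $p$-adic periods
do not depend on $\chi$, except through its sign. Thus the ratio of two twisted
values of the same sign, which involves no periods, becomes a meromorphic
function of the Hecke eigenvalues away from $p$.

To have the zeta element of \cite{CW} at our disposal, we need the genericity
condition of that paper.
\begin{itemize}
 \item\textbf{Assumption (A)}: the restriction of $\bar\rho$ to $G_{\Qp}$ is not
 scalar, and if $p=2$ then it is reducible.
\end{itemize}

\begin{theorem}[see Theorem~\ref{existence}]\label{introA}
Suppose that assumption (A) holds. If the slope of $R$ lies in $\ZZ[1/p]$, then
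there is a $p$-adic $L$-function for $R$ on every affinoid subdomain of $\fX_R$.
\end{theorem}

\begin{theorem}[see Theorem~\ref{nonexistence}]\label{introB}
Suppose that the slope of $R$ does not lie in $\ZZ[1/p]$. Let $f_0$ be a newform
of level prime to $p$, with $x_{f_0}\in\fX_R$, whose Hecke polynomial at $p$ has
distinct non-unit roots. Then there is no $p$-adic $L$-function for $R$ on any
affinoid subdomain containing $x_{f_0}$.
\end{theorem}

Forms $f_0$ as in Theorem~\ref{introB} exist for every ray
(Remark~\ref{f0exists}), so the two theorems give a complete dichotomy. For the
central values, it singles out one prime.

\begin{corollary}[see Corollary~\ref{central}]
Let $p=2$, suppose that assumption (A) holds, and fix $a\ge0$. There is an
affinoid in $\fX_0$ containing all newforms of even weight which occur in $\fX$
and have level not divisible by $2^{a+1}$, on which the central values
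$\Lalg(f,\chi,k/2)$ are interpolated by analytic functions. For odd $p$, the
central values have no such interpolation near any point $x_{f_0}$ as in
Theorem~\ref{introB}.
\end{corollary}

Our functions agree with the usual two-variable $p$-adic $L$-functions along
Coleman families (Proposition~\ref{leaf}). So for $p=2$ the central lines of
these two-variable functions glue along the infinite fern, and the result
continues analytically to the surface around it. The theorems have two
limitations. The conductor of $\chi$ must exceed a bound depending on $U$, and we
prove nothing about smaller conductors. Also, we do not assert that $\cL_\chi$
comes from the fraction ring of $\TT$.

Theorem~\ref{introA} follows from a local result, valid in any rank.

\begin{theorem}[see Theorem~\ref{local}]
Let $R$ be a ray with slope in $\ZZ[1/p]$. Let $\cV$ be a family of
representations of $G_{\Qp}$ over a reduced affinoid, whose Sen operator $\Theta$
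satisfies $\Theta(\Theta-w)=0$, where $w=k_0-1+Qu$ and $|u|\le1$. For every
sufficiently ramified $\chi$, the $\chi$-components of the dual exponential maps
of $\cV_x(1-s_0-Bu(x))$, at the de Rham points $x$ with $u(x)\in\ZZ_{\ge0}$, are
the specializations of a single analytic map, up to explicit non-zero factors.
\end{theorem}

The idea of the proof is as follows. As in Berger's description of Perrin-Riou's
theory \cite{Ber03} and its application to modular forms by Lei, Loeffler and
Zerbes \cite{LLZ}, we apply $1-\vp$ to an Iwasawa class and read off dual
exponentials from the resulting element of the kernel of $\psi$. They are Taylor
coefficients with respect to a de Rham basis, and we expand them binomially, as
in \cite{RJ}. In a family with varying weights there is no de Rham basis. We
replace it by the operator $t^{-1}\nabla(w-\nabla)$, which exists on the whole
family; it is the operator by which Dospinescu \cite{Dos} describes the action of
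the lower nilpotent element of $\mathfrak{gl}_2$ in the $p$-adic Langlands
correspondence. The dual exponential then becomes the confluent hypergeometric
series ${}_1F_1(1-s;2-k;\,\cdot\,)$ in this operator. The coefficients of this
series have poles at the integers $k\ge2$, which are $p$-adically dense. Along a
ray whose slope lies in $\ZZ[1/p]$, all but finitely many of these poles cancel.

\subsection{Notation}

We fix embeddings of $\overline\QQ$ into $\CC$ and $\Qpb$, and write $v_p$ for the
valuation with $v_p(p)=1$. Let $\zeta_m=\exp(2\pi\sqrt{-1}/p^m)$ and
$K_m=\Qp(\zeta_m)$. Let $\Gamma$ be the Galois group of $\bigcup K_m$ over $\Qp$,
and $\Gamma_m$ the subgroup fixing $K_m$. The cyclotomic character
$\epsilon:\Gamma\cong\Zp^\times$ has Hodge--Tate weight $+1$, and
$\sigma_b=\epsilon^{-1}(b)$. We view Dirichlet characters of $p$-power conductor
as characters of $\Gamma$. If $\chi$ has conductor $p^m$, then
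$\tau(\chi)=\sum_{a\bmod p^m}\chi(a)\zeta_m^a$.

A point of an affinoid $\Sp A$ is a homomorphism $x:A\to\Qpb$. We write $E_x$ for
its image, and $M_x=M\otimes_AE_x$ for an $A$-module $M$. Reduced affinoid
algebras carry the supremum norm. Unmarked tensor products are over $\Qp$.
Finally, $(y)_i=y(y-1)\cdots(y-i+1)$ is the falling factorial.

\section{Families of representations of \texorpdfstring{$G_{\Qp}$}{G(Qp)}}

In this section, $A$ is a reduced affinoid algebra over $\Qp$, and $\cV$ is a
finite free $A$-module with a continuous linear action of $G_{\Qp}$ which
preserves a free lattice over the power-bounded elements of $A$. We recall the
theory of $(\vp,\Gamma)$-modules for $\cV$, and show that the explicit
reciprocity law holds from a level which is the same at all de Rham points.

\subsection{\texorpdfstring{$(\vp,\Gamma)$}{(phi,Gamma)}-modules and Iwasawa cohomology}

Let $\cR_A^{(m)}$ be the ring of analytic functions on the product of $\Sp A$
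with the annulus $0<v_p(T)\le v_p(\zeta_m-1)$. We have $\vp(T)=(1+T)^p-1$ and
$\sigma_b(T)=(1+T)^b-1$, and we put $t=\log(1+T)$. We use the following known
results.

\begin{enumerate}
\item[(D1)] (\cite[Th\'eor\`eme 4.2.9]{BC}, \cite{KL}, \cite[\S2.2]{KPX}.) There
are an integer $m_0\ge2$ and a finite projective $\cR_A^{(m_0)}$-module $D$, with
a continuous semilinear action of $\Gamma$, whose fibre at each point $x$ is the
$(\vp,\Gamma)$-module of $\cV_x$ over this annulus. Write $D^{(m)}$ for its base
change to $\cR_A^{(m)}$. For $m\ge m_0$, the Frobenius maps $D^{(m)}$ into
$D^{(m+1)}$, and
\[ D^{(m+h)}=\bigoplus_{a=0}^{p^h-1}(1+T)^a\vp^h(D^{(m)})\qquad(h\ge0). \]
The operator $\psi:D^{(m+1)}\to D^{(m)}$ sends $\sum_{a<p}(1+T)^a\vp(y_a)$ to
$y_0$.

\item[(D2)] (\cite[Th\'eor\`eme 4.2.9]{BC}, \cite[\S5]{Ber02}.) For each point $x$
and each $m\ge m_0$, there is a Galois-equivariant map
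$\iota_m:D_x^{(m)}\to\BdR\otimes\cV_x$, semilinear with respect to
$T\mapsto\zeta_me^{t/p^m}-1$, which becomes an isomorphism on extending scalars
to $\BdR$. We have $\iota_{m+1}\circ\vp=\iota_m$.

\item[(D3)] (\cite[Corollary 4.4.11]{KPX}.) There is an $A$-linear map
$z\mapsto y_z$ from $\HIw(\Qp,\cV)$ to $(\bigcup_mD^{(m)})^{\psi=1}$, which is
compatible with specialization and is given at each point by Fontaine's
isomorphism. Since $\psi$ maps $D^{(m+1)}$ to $D^{(m)}$, we have $y_z\in D$.
\end{enumerate}

Suppose that $V=\cV_x$ is de Rham. For $j\in\ZZ$, let
\[ \exp^*_{m,j}:\HIw(\Qp,V)\longrightarrow K_m\otimes\DdR(V) \]
be the map obtained by twisting by $\epsilon^{-j}$, projecting to
$H^1(K_m,V(-j))$ and applying the dual exponential map. Here we identify
$\DdR(V(-j))$ with $\DdR(V)$ by means of $t^j$ and the system $(\zeta_m)$. These
maps are compatible with the traces from $K_{m+1}$ to $K_m$. Write $[t^j]$ for
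the coefficient of $t^j$.

\begin{enumerate}
\item[(D4)] (\cite[Th\'eor\`eme IV.2.1]{CC}, \cite[\S5]{Ber02}.) For all $m$ which
are large enough, depending on $x$, the map $\iota_m$ takes values in
$K_m((t))\otimes\DdR(V)$, and
$\exp^*_{m,j}(z)=p^{-m}[t^j]\iota_m(y_z)$ for all $z\in\HIw(\Qp,V)$ and all $j$.
\end{enumerate}

\subsection{The Sen module}

Let $C$ be the affinoid algebra of the product of $\Sp A$ with the circle
$v_p(T)=v_p(\zeta_{m_0}-1)$, and let $M$ be the base change of $D$ to $C$. It is
a finite projective $C$-module, and hence a Banach space. The zeros of $t$ on the
circle are simple, and they are the conjugates of $\zeta_{m_0}-1$. So
$C/tC=K_{m_0}\otimes A$.

The operator norm of $\gamma-1$ on $C$ is at most $\|\gamma(T)/T-1\|$, which
tends to $0$ as $\gamma\to1$ in $\Gamma$. Since $M$ is finitely generated and the
action is continuous, the operator norm of $\gamma-1$ on $M$ tends to $0$ as
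well. We may therefore fix $m_1\ge m_0$ such that the series
$\nabla=\log(\gamma)/\log\epsilon(\gamma)$, for $1\ne\gamma\in\Gamma_{m_1}$,
defines a bounded $A$-linear operator on $M$, and
\begin{equation}\label{analytic}
 \gamma=\exp\big(\log\epsilon(\gamma)\cdot\nabla\big)\quad\text{on $M$, for all
 $\gamma\in\Gamma_{m_1}$.}
\end{equation}

For $m\ge m_0$, put $\Sen_m=K_m\otimes_{K_{m_0}}M/tM$. This is a finite
projective $K_m\otimes A$-module with a semilinear action of $\Gamma$. It is the
Sen module of $\cV$, and $\nabla$ induces the Sen operator $\Theta$ on it.

At a point $x$, the map $\iota_{m_0}$ extends by semilinearity to $M_x$, and we
denote the extension by $\iota$. By (D2), reduction modulo $t$ gives equivariant
embeddings $\Sen_{m,x}\subset\CC_p\otimes\cV_x$, which become isomorphisms on
extending scalars from $K_m$ to $\CC_p$.

\subsection{A uniform reciprocity law}

\begin{proposition}\label{uniform}
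Let $x$ be a point at which $V=\cV_x$ is de Rham with non-negative Hodge--Tate
weights.
\begin{itemize}
\item[(i)] The map $\iota$ takes values in $K_{m_1}[[t]]\otimes\DdR(V)$, and
$\iota\circ\nabla=t\frac{d}{dt}\circ\iota$.
\item[(ii)] For every $m\ge m_1$, the map $\iota_m$ takes values in
$K_m[[t]]\otimes\DdR(V)$, and $\exp^*_{m,j}(z)=p^{-m}[t^j]\iota_m(y_z)$ for all
$z$ and $j$.
\end{itemize}
\end{proposition}

\begin{proof}
The weights are non-negative, so $\BdR\otimes V\subset\BdR\otimes\DdR(V)$. We have
$\iota_{m_0}=\iota_m\circ\vp^{m-m_0}$, so (D4) shows that $\iota$ takes values in
$K_m[[t]]\otimes\DdR(V)$ for some $m$ depending on $x$. Modulo any power of $t$,
the map $\iota$ is a continuous equivariant map to a finite-dimensional space.
Differentiating the action of $\Gamma$ gives
$\iota\circ\nabla=t\frac d{dt}\circ\iota$. Now write $\iota(y)=\sum c_it^i$, and
let $\gamma\in\Gamma_{m_1}$. Applying $\iota$ to \eqref{analytic}, we obtain
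\[ \sum_i\gamma(c_i)\epsilon(\gamma)^it^i=\sum_ic_i\,\epsilon(\gamma)^it^i. \]
So every $c_i$ is fixed by $\Gamma_{m_1}$, which proves (i).

For $m\ge m'\ge m_0$ and $y\in D_x^{(m')}$, we have
\begin{equation}\label{shift}
 \iota_m\big((1+T)^a\vp^{m-m'}(y)\big)=\zeta_m^a\,e^{at/p^m}\,\iota_{m'}(y).
\end{equation}
Taking $m'=m_0$, the first assertion of (ii) follows from (i) and (D1). For the
second, let $m\ge m_1$ and write $y_z=\sum_{a<p}(1+T)^a\vp(y_a)$ with
$y_a\in D_x^{(m)}$, so that $y_0=\psi(y_z)=y_z$. Each $\iota_m(y_a)$ has
coefficients in $K_m\otimes\DdR(V)$, and $\zeta_{m+1}^a$ has trace zero to $K_m$
for $0<a<p$. By \eqref{shift}, the trace of $\iota_{m+1}(y_z)$ to $K_m$ is
therefore $p\,\iota_m(y_z)$. Thus both sides of the required identity are
trace-compatible for $m\ge m_1$. They agree for large $m$ by (D4), so they agree
for all $m\ge m_1$.
\end{proof}

\section{Interpolation of the dual exponential map}

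We keep the notation of the previous section and fix a ray $R$. Throughout this
section we make the following assumption.
\begin{itemize}
 \item\textbf{Assumption (B)}: there is $u\in A$ with $|u|\le1$ such that
 $\Theta(\Theta-w)=0$, where $w=k_0-1+Qu$.
\end{itemize}
Put $n_0=k_0-2$ and $j_0=s_0-1$, and define elements of $A$ by
\[ n=w-1=n_0+Qu,\qquad j=j_0+Bu. \]
We call a point $x$ \emph{arithmetic} if $\cV_x$ is de Rham and
$u(x)\in\ZZ_{\ge0}$. At such a point $j$ and $n$ take integer values with
$0\le j\le n$, and we denote these values by the same letters.

\subsection{The lowering operator}

By assumption (B), the operator $\nabla(w-\nabla)$ maps $M$ into $tM$.
Multiplication by $t$ is injective on $M$. Its image is closed, because $M$ is a
finite module over an affinoid algebra. So it has a bounded inverse on $tM$, by
the open mapping theorem. We obtain bounded $A$-linear maps
\[ \partial=p^{-m_0}\,t^{-1}\nabla(w-\nabla):M\to M,\qquad
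   \lambda=(w-\nabla)\bmod t:M\to\Sen_{m_0}, \]
which commute with specialization.

Let $x$ be an arithmetic point, put $V=\cV_x$, and let $F_x=\Fil^0\DdR(V)$. The
Hodge--Tate weights of $V$ lie in $\{0,w\}$, and $w\ge1$. So if $F_x'$ is a
complement to $F_x$ in $\DdR(V)$, then
\begin{equation}\label{lattice}
 \BdR\otimes V=(\BdR\otimes F_x)\oplus(t^w\BdR\otimes F'_x).
\end{equation}
Reduction modulo $t$ identifies $\CC_p\otimes F_x$ with the part of weight zero in
$\CC_p\otimes V$. For $y\in M_x$, write $\iota(y)=\sum_{i\ge0}c_i(y)t^i$. By
Proposition~\ref{uniform} and \eqref{lattice}, we have
$c_i(y)\in K_{m_1}\otimes F_x$ for $i\le n$.

\begin{lemma}\label{lowering}
Let $x$ be arithmetic and let $y\in M_x$. In $\CC_p\otimes V$ we have
\[ \lambda(\partial^iy)=
 \begin{cases} w\cdot i!\,(n)_i\cdot c_i(y)&\text{if $0\le i\le n$,}\\
 0&\text{if $i>n$.}\end{cases} \]
Moreover, $K_m\otimes F_x\subset\Sen_{m,x}$ for all $m\ge m_1$.
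\end{lemma}

\begin{proof}
Let $y'\in M_x$. Then $\iota((w-\nabla)y')=\sum_l(w-l)c_l(y')t^l$. By
\eqref{lattice}, the class of such a series modulo $t\BdR\otimes V$ is determined
by its constant term and by the $F'_x$-component of its coefficient of $t^w$. The
latter is zero because of the factor $w-l$. Hence $\lambda(y')=w\,c_0(y')$.

Since $\iota(t)=t/p^{m_0}$, the operator $\partial$ corresponds under $\iota$ to
$t^l\mapsto l(w-l)t^{l-1}$. Therefore
\[ c_0(\partial^iy)=\prod_{l=1}^il(w-l)\cdot c_i(y)=i!\,(n)_i\,c_i(y). \]
This gives the formula, as $(n)_i=0$ for $i>n$.

Finally, $\lambda(M_x)$ is contained in $K_{m_1}\otimes F_x$, and its $\CC_p$-span
is the image of $w-\Theta$, which is $\CC_p\otimes F_x$. So its $K_{m_1}$-span is
all of $K_{m_1}\otimes F_x$. This span lies in $\Sen_{m_1,x}$.
\end{proof}

Thus the Taylor coefficients $c_i$, which are defined only at de Rham points,
become analytic on the whole family after multiplication by $w\,(n)_i$.

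\subsection{Cancellation of poles}

Assume from now on that the slope of $R$ lies in $\ZZ[1/p]$. Write it in lowest
terms as $b/q$, so that $q$ is a power of $p$ and $0\le b\le q$. Then $Q/q$ is an
integer. With $v=(Q/q)u$, we have $|v|\le1$, $n=n_0+qv$ and $j=j_0+bv$. Put
\[ P(Y)=\prod_{1\le d\le n_0/q}(Y+d). \]

\begin{lemma}\label{cancellation}
For every $i\ge0$, the rational function
\[ r_i(Y)=P(Y)\,\frac{(j_0+bY)_i}{(n_0+qY)_i} \]
has no pole on the closed unit disc, and is bounded there by $|q|^{-i}$.
\end{lemma}

\begin{proof}
The denominator is the product of the factors $n_0-l+qY$ for $0\le l<i$. If
$l\not\equiv n_0\bmod q$, then $|n_0-l|>|q|$, because $q$ is a power of $p$. So
this factor has constant absolute value, greater than $|q|$, on the disc.

The remaining factors have $l=n_0+qd$ with $d\in\ZZ$, and are equal to $q(Y-d)$.
If $d<0$, then $1\le -d\le n_0/q$, so $Y-d$ is a factor of $P$. If $d\ge0$, then
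$l'=j_0+bd$ satisfies $0\le l'\le l<i$. So $(j_0+bY)_i$ has the factor
$j_0-l'+bY=b(Y-d)$. When $b=0$, this makes $r_i$ identically zero. When $b\ne0$,
different values of $d$ give different values of $l'$.

After these cancellations, the numerator lies in $\ZZ[Y]$, and the denominator is
a product of $i$ factors of constant absolute value at least $|q|$.
\end{proof}

\subsection{Construction of the map}

For $a\in\Zp^\times$, define $a^j=a^{j_0}\exp(u\log a^B)\in A^\times$. The series
converges because $2(p-1)\mid B$ and $|u|\le1$. The element $a^j$ has norm $1$,
and it takes the expected value at arithmetic points.

Fix $m_2>m_1$ such that $|p|^{m_2-1}|q|^{-1}\|\partial\|<1$. Let $m\ge m_2$ and
$z\in\HIw(\Qp,\cV)$. The element $(1-\vp)y_z$ is killed by $\psi$, so by (D1) it
can be written uniquely as
\begin{equation}\label{pieces}
 (1-\vp)y_z=\sum_{\substack{0<a<p^{m-m_0}\\ p\nmid a}}(1+T)^a\vp^{m-m_0}(y_a),
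 \qquad y_a\in D.
\end{equation}
Regarding the $y_a$ as elements of $M$, we define
\begin{equation}\label{series}
 \cE_m(z)=\sum_a\zeta_m^a\sum_{i\ge0}
 r_i(v)\,a^{j-i}\,\frac{p^{mi}}{i!}\,\lambda(\partial^iy_a)\ \in\ \Sen_m.
\end{equation}
We have $|i!|\ge|p|^i$. By Lemma~\ref{cancellation}, the $i$-th term of the inner
sum is therefore $O\big((|p|^{m-1}|q|^{-1}\|\partial\|)^i\big)$, and the series
converges.

For a character $\chi$ of conductor $p^m$, put
\[ \cE_\chi=\sum_c\chi(c)^{-1}\otimes\sigma_c\circ\cE_m,\qquad
   \exp^*_{\chi,j}=\sum_c\chi(c)^{-1}\otimes\sigma_c\circ\exp^*_{m,j}, \]
where $c$ runs over the integers between $0$ and $p^m$ which are prime to $p$.

\begin{theorem}\label{local}
Suppose that assumption (B) holds and that the slope of $R$ lies in $\ZZ[1/p]$.
Let $\chi$ have conductor $p^m$ with $m\ge m_2$. Then the $A$-linear map
$\cE_\chi:\HIw(\Qp,\cV)\to\Qp(\chi)\otimes\Sen_m$ satisfies
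\[ \cE_\chi(z)_x=w\,P(v)\cdot j!\,p^{m(j+1)}\,\exp^*_{\chi,j}(z_x) \]
at every arithmetic point $x$. The factor $w\,P(v)$ is a positive integer at $x$,
and it is independent of $\chi$.
\end{theorem}

\begin{proof}
Specialize at $x$. By \eqref{shift} and \eqref{pieces},
\[ \iota_m\big((1-\vp)y_z\big)=\sum_a\zeta_m^a\,e^{at/p^m}\sum_{i\ge0}c_i(y_a)t^i. \]
Taking the coefficient of $t^j$, we find that
\begin{equation}\label{coefficient}
 j!\,p^{mj}\,[t^j]\iota_m\big((1-\vp)y_z\big)
 =\sum_a\zeta_m^a\sum_{i=0}^j(j)_i\,a^{j-i}p^{mi}\,c_i(y_a).
\end{equation}
We compare this with \eqref{series}. The terms of \eqref{series} with $i>n$
vanish at $x$, by Lemma~\ref{lowering}. For $i\le n$, the same lemma and the
identity $r_i(v)(n)_i=P(v)(j)_i$ give
\[ \frac{r_i(v)}{i!}\,\lambda(\partial^iy_a)=w\,P(v)\,(j)_i\,c_i(y_a), \]
and this is zero for $j<i\le n$. Hence $\cE_m(z)_x$ is $w\,P(v)$ times
\eqref{coefficient}.

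By Proposition~\ref{uniform}(ii), we have
$[t^j]\iota_m(y_z)=p^m\exp^*_{m,j}(z_x)$. Also,
$\iota_m(\vp y_z)=\iota_{m-1}(y_z)$ has coefficients in $K_{m-1}\otimes\DdR(V)$,
because $m-1\ge m_1$. Since $\chi$ is primitive, the operator
$\sum_c\chi(c)^{-1}\otimes\sigma_c$ kills $K_{m-1}\otimes\DdR(V)$. This proves the
formula. The last assertion holds because $v(x)\in\ZZ_{\ge0}$.
\end{proof}

\begin{remark}
The kernel of the dual exponential map is the Bloch--Kato subgroup $H^1_g$. So
Theorem~\ref{local} shows that these local conditions are cut out by analytic
linear equations, although the family may have no proper subobject at $p$.
\end{remark}

\begin{remark}
For the central point we have $n=2j$, and Kummer's second formula gives an
identity of power series in $Y$ over $\QQ(j)$:
\[ \sum_{i\ge0}\frac{(j)_i}{(2j)_i}\frac{Y^i}{i!}
 =e^{Y/2}\sum_{i\ge0}
 \frac{(Y^2/16)^i}{i!\,(\frac12-j)(\frac32-j)\cdots(i-\frac12-j)}. \]
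The poles which survive are at the positive half-integers. These are dense in
$\Zp$ when $p$ is odd, and lie outside $\ZZ_2$.
\end{remark}

\section{\texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions} on the deformation space}

We return to the setting of Section~\ref{mainresults}.

\subsection{Kato's zeta elements in families}

Kato \cite[Theorem 12.5]{Kat} attaches to a newform $f$ a linear map from $V_f^*$
to its Iwasawa cohomology. The dual exponentials of the image of a vector
$\delta$ are the twisted critical values of $f$, multiplied by the components
$\delta^\pm$ of $\delta$ under complex conjugation. Under assumption (A), Colmez
and Wang \cite{CW} construct a $\TT$-linear map from $\rho$ to its Iwasawa
cohomology which specializes to Kato's map at each classical point, with the
Euler factors at the primes dividing $N$ removed. For $p\ge5$, under slightly
different hypotheses, this is also proved by Nakamura \cite{Nak}.

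There are only countably many newforms. So we can choose a $\Zp$-linear
combination $\delta$ of the two basis vectors of $\rho$ such that $\delta^+$ and
$\delta^-$ are both non-zero at every $x_f$. Evaluating at $\delta$ and localizing
at $p$ gives the following statement, which is all that we use.

\begin{theorem}[Kato, Colmez--Wang]\label{zeta}
Suppose that assumption (A) holds. There is a class
$\mathbf z\in\HIw(\Qp,\rho)[1/p]$ with the following property. Let $f$ be a
newform of weight $k$ occurring in $\fX$, let $x=x_f$, and let $1\le s\le k-1$.
Then there are non-zero vectors
$\omega^\pm_{f,s}\in\Qpb\otimes_{E_x}\Fil^0\DdR(V_f^*)$ such that, for all $\chi$
of conductor $p^m>1$, we have
\[ \frac{p^{ms}\,(s-1)!}{\tau(\chi^{-1})}\,\exp^*_{\chi,s-1}(\mathbf z_x)
   =\Lalg(f,\chi,s)\cdot\omega_{f,s}^{\chi(-1)} \]
in $\Qpb\otimes_{E_x}\DdR(V_f^*)$.
\end{theorem}

\subsection{Construction of the \texorpdfstring{$p$-adic $L$-function}{p-adic L-function}}

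\begin{theorem}\label{existence}
Suppose that assumption (A) holds and that the slope of $R$ lies in $\ZZ[1/p]$.
Then there is a $p$-adic $L$-function for $R$ on every affinoid subdomain $U$ of
$\fX_R$.
\end{theorem}

\begin{proof}
Let $A=\cO(U)$, and let $\cV$ be the pullback of $\rho|_{G_{\Qp}}$ to $U$. Its Sen
polynomial is $Y(Y-w)$. By the Cayley--Hamilton theorem, assumption (B) holds
with $u=(w+1-k_0)/Q$. Let $(k,s)\in R$, and let $f$ be a newform of weight $k$
with $x=x_f\in U$. Then $x$ is arithmetic and $j(x)=s-1$.

By Lemma~\ref{lowering}, the module $K_{m_1}\otimes F_x$ is a free submodule of
rank one of $\Sen_{m_1,x}$ over $K_{m_1}\otimes E_x$. This ring is a product of
fields, so the vectors $\omega^\pm_{f,s}$ have non-zero images in
$\Qpb\otimes_{K_{m_1}\otimes E_x}\Sen_{m_1,x}$. Let $\mu_1,\dots,\mu_d$ generate
the dual of the projective $K_{m_1}\otimes A$-module $\Sen_{m_1}$. For each $f$,
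there are only finitely many $\beta\in\Qp$ for which the linear form
$\mu=\sum_l\beta^l\mu_l$ kills one of these two images. Since there are countably
many $f$, we can choose $\beta$ so that $\mu_x(\omega^\pm_{f,s})\ne0$ for all of
them.

For $\chi$ of conductor $p^m$ with $m\ge m_2$, the form $\mu$ induces a map
\[ \Qp(\chi)\otimes\Sen_m\longrightarrow\Qp(\chi)\otimes K_m\otimes A
   \longrightarrow\Qpb\otimes A, \]
which we also call $\mu$. Define
$\cL_\chi=\tau(\chi^{-1})^{-1}\mu(\cE_\chi(\mathbf z))$. By Theorems~\ref{local}
and~\ref{zeta}, these functions satisfy Definition~\ref{interpolation}, with
\[ \Omega_p^\pm(f)=(k-1)\,P(v(x))\cdot\mu_x(\omega^\pm_{f,s})\ne0. \qedhere \]
\end{proof}

The proof identifies $\Omega_p^\pm(f)$, up to an explicit integer, with a
Hodge--Tate period of $f$: it is a coordinate of the de Rham class
$\omega^\pm_{f,s}$ in the Sen module of the universal family.

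For any newform $f$ and any critical $s$, we have
\begin{equation}\label{rohrlich}
 \Lalg(f,\chi,s)\ne0\quad\text{for all but finitely many $\chi$ of $p$-power
 conductor.}
\end{equation}
At the centre this is a theorem of Rohrlich \cite{Roh}, and elsewhere it follows
from \cite{JS} and the functional equation. (The omitted Euler factors cause only
finitely many further exceptions.) Consequently, for all but finitely many
$\chi$, the function $\cL_\chi$ is non-zero on each irreducible component of $U$
which contains a newform whose weight appears in $R$.

\subsection{Forms of bounded level}

We now show that a single affinoid suffices for all weights. This is an instance
of the analyticity of Hecke actions studied by Pan \cite{Pan}; we include the
short proof.

\begin{lemma}\label{bounded}
Let $a\ge0$. There is an integer $e\ge1$ such that $v_p(x_f(\alpha))\ge1/e$ for
all $\alpha\in\fm$ and all newforms $f$ which occur in $\fX$ and have level not
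divisible by $p^{a+1}$.
\end{lemma}

\begin{proof}
We may assume that $a\ge1$. Let $Y=Y(Np^a)$. If $f$ has weight $k$, then $x_f$ is
a system of eigenvalues of $\TT$ on $H=H^1(Y,W)_\fm$, where $W$ is the local
system attached to a twist of $\Sym^{k-2}\Zp^2$ by a power of the determinant.
The principal congruence subgroup of level $p^a$ acts trivially on $W/pW$. So
$H/pH$ embeds, as a $\TT$-module, in a direct sum of copies of
$H^1(Y,\FF_p)_\fm$. The latter module is finite, so it is killed by $\fm^e$ for
some $e$ which does not depend on $k$. Hence $\alpha^eH\subset pH$ for all
$\alpha\in\fm$, and the lemma follows.
\end{proof}

\begin{corollary}\label{central}
Let $p=2$, suppose that assumption (A) holds, and let $a\ge0$. Let $\mathcal F$
be the set of newforms of even weight which occur in $\fX$ and have level not
divisible by $2^{a+1}$. There are an affinoid $U\subset\fX_0$ containing $x_f$
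for all $f\in\mathcal F$, and constants $\Omega_2^\pm(f)\ne0$, such that for every
$\chi$ of sufficiently large $2$-power conductor the function
\[ f\longmapsto\cL_\chi(f)=\Omega_2^{\chi(-1)}(f)\,\Lalg(f,\chi,k/2) \]
on $\mathcal F$ extends analytically to $U$. In particular, there is a constant
$c$, depending on $\chi$, such that for all $f,g\in\mathcal F$ and all $r\ge0$,
\[ a_\ell(f)\equiv a_\ell(g)\bmod2^r\ \text{ for all primes $\ell\nmid2N$}
   \quad\Longrightarrow\quad \cL_\chi(f)\equiv\cL_\chi(g)\bmod2^{r-c}. \]
\end{corollary}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ generate $\fm$, let $e$ be as in
Lemma~\ref{bounded}, and let $U'\subset\fX_0$ be the affinoid on which
$|\alpha_l^e|\le|2|$ for all $l$. The central points form the two rays with $Q=4$,
$B=2$ and $(k_0,s_0)=(2,1)$ or $(4,2)$. Let $U$ be the disjoint union of the two
affinoids $U'\cap\fX_R$. The first assertion follows from
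Theorem~\ref{existence}.

Since $\bar\rho$ is absolutely irreducible, $\TT$ is topologically generated by
the traces of Frobenius elements. So the congruence between $f$ and $g$ implies
that $x_f\equiv x_g\bmod 2^r$ on $\TT$. A function on $U'$, such as $w$, is a
power series with bounded coefficients in the $\alpha_l$ and $\alpha_l^e/2$. A
function on $U'\cap\fX_R$ is such a series in these variables and $u$. Hence $w$
and the restrictions of $\cL_\chi$ to the two parts of $U$ are bounded Lipschitz
functions of the $\alpha_l$. For large $r$, the points $x_f$ and $x_g$ therefore
lie in the same part of $U$, and the congruence follows. For small $r$ it follows
from the boundedness of $\cL_\chi$.
\end{proof}

\section{Relation to Coleman families}

In this section $R$ is an arbitrary ray, and assumption (A) is not needed.

\subsection{Two-variable \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}

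Let $\cW$ be the rigid space of characters of $\Gamma$. It is a finite union of
open discs. By a \emph{refined form} we mean a normalized cuspidal eigenform $h$
of weight $k\ge2$ and level $\Gamma_1(N_hp)$, with $p\nmid N_h$, which is new at
$N_h$ and whose $U_p$-eigenvalue $\alpha$ satisfies $v_p(\alpha)<k-1$. If $h$ is
old at $p$, we also require $\alpha$ to be a simple root of the Hecke polynomial.
We only consider $h$ for which all primes dividing $N_h$ divide $N$. We use the
following known results.

\begin{enumerate}
\item[(C1)] (\cite{AV,Vis,MTT}.) There is an analytic function $L_p(h,\cdot)$ on
$\cW$, of growth $O(\log^{v_p(\alpha)})$, such that
$L_p(h,\chi\epsilon^{s-1})=\alpha^{-m}\Lalg(h,\chi,s)$ for all $\chi$ of conductor
$p^m>1$ and all $1\le s\le k-1$.

\item[(C2)] (\cite{Col}.) For every integer $\kappa\ge k$ in a small $p$-adic disc
around $k$, there is a refined form $h_\kappa$ of weight $\kappa$, with the same
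tame level and slope as $h$, and $h_k=h$. The Fourier coefficients of $h_\kappa$
are the values at $\kappa$ of analytic functions on the disc which are bounded by
$1$. (The character of $h_\kappa$ differs from that of $h$ by a power of the
Teichm\"uller character.)

\item[(C3)] (Stevens; \cite{Panch}, \cite[\S4.5]{Eme}, \cite{Bel}.) After
shrinking the disc, there is an analytic function on its product with $\cW$ whose
restriction to each such $\kappa$ is $L_p(h_\kappa,\cdot)$, up to one non-zero
constant on the even part of $\cW$ and one on the odd part.
\end{enumerate}

In (C1) and (C3) we have multiplied the usual functions by the Euler polynomials
at the primes dividing $N$. These are bounded on $\cW$ and analytic in $\kappa$.

A \emph{refinement} of a newform $f$ is a pair $(h,\nu)$, where $h$ is a refined
form and $\nu$ is a Dirichlet character modulo $p$, such that $f$ is the newform
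attached to $h\otimes\nu$. We then put $G_{h,\nu}(\xi)=L_p(h,\nu^{-1}\xi)$.

Let $\chi$ have conductor $p^m$ with $m\ge2$, and define $a_\chi\in\FF_p^\times$
by $\chi(1+p^{m-1})=\zeta_1^{a_\chi}$. Summing over the cosets of
$1+p^{m-1}\ZZ$, we see that only the terms with $a\equiv a_\chi\bmod p$
contribute to $\tau(\chi^{-1})$ or to $\tau(\nu\chi^{-1})$. So
$\tau(\nu\chi^{-1})=\nu(a_\chi)\tau(\chi^{-1})$. It follows from \eqref{Lalg} and
(C1) that
\begin{equation}\label{refined}
 \Lalg(f,\chi,s)=c^\pm\,e_{h,\nu}(\chi)\,G_{h,\nu}(\chi\epsilon^{s-1}),
 \qquad\text{where }e_{h,\nu}(\chi)=\nu(a_\chi)\,\alpha^m.
\end{equation}
Here $c^\pm\ne0$ is a ratio of complex periods, which depends on $\chi$ and $s$
only through the sign of $\chi\epsilon^{s-1}$.

\subsection{Restriction to the infinite fern}

For $u\in\Zp$, let $\xi_u$ be the character $\epsilon^{s_0-1}(\epsilon^B)^u$. It
depends continuously on $u$, and its sign is constant.

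\begin{proposition}\label{leaf}
Let $(\cL_\chi)$ be a $p$-adic $L$-function for $R$ on $U$. Let $f$ be a newform
with $x_f\in U$, and write its weight as $k_0+Qu$ with $u\in\Zp$; we do not assume
that $u$ is an integer. Let $(h,\nu)$ be a refinement of $f$. Then
\[ \cL_\chi(x_f)\cdot e_{h,\nu}(\chi')\,G_{h,\nu}(\chi'\xi_u)
  =\cL_{\chi'}(x_f)\cdot e_{h,\nu}(\chi)\,G_{h,\nu}(\chi\xi_u) \]
for all $\chi$ and $\chi'$ of the same sign and of conductor at least $p^2$ for
which $\cL_\chi$ and $\cL_{\chi'}$ are defined.
\end{proposition}

\begin{proof}
Choose positive integers $u_l$ which tend to $u$ in $\Zp$ and to infinity in
$\mathbb R$, and put $\kappa_l=k_0+Qu_l$. For large $l$, let $f_l$ be the newform
attached to $h_{\kappa_l}\otimes\nu$. By (C2), its Hecke eigenvalues converge
uniformly to those of $f$. The inertial types away from $p$ are constant in the
family, so $f_l$ occurs in $\fX$. The points $x_{f_l}$ lie in $\fX_R$ and converge
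to $x_f$, so they lie in $U$ for large $l$.

The pair $(\kappa_l,s_0+Bu_l)$ belongs to $R$. By
Definition~\ref{interpolation} and \eqref{refined}, the required identity holds
with $f$, $h$ and $u$ replaced by $f_l$, $h_{\kappa_l}$ and $u_l$. The identity is
unchanged when $G_{h_{\kappa_l},\nu}$ is rescaled, so we may write it in terms of
the two-variable function of (C3). We then let $l\to\infty$.
\end{proof}

\subsection{Rays whose slope is not in \texorpdfstring{$\ZZ[1/p]$}{Z[1/p]}}

At a point with two refinements, Proposition~\ref{leaf} gives two expressions for
$\cL_\chi$. If the ray passes through such a point at a non-critical twist, this
forces an extra relation between the two $p$-adic $L$-functions. We rule it out
by comparing the growth of a determinant with its forced zeros, in the manner of
\cite{Pol} and \cite[\S3.5]{LLZ}.

\begin{theorem}\label{nonexistence}
Suppose that the slope $\theta$ of $R$ does not lie in $\ZZ[1/p]$. Let $f_0$ be a
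newform of level prime to $p$ whose Hecke polynomial at $p$ has distinct non-unit
roots, and let $U\subset\fX_R$ be an affinoid subdomain containing $x_{f_0}$.
Then there is no $p$-adic $L$-function for $R$ on $U$.
\end{theorem}

\begin{proof}
Suppose that $(\cL_\chi)$ is one.

\emph{Step 1: choice of a crossing point.} Either $p$-stabilization of $f_0$ is a
refined form, of some slope $\sigma>0$. Consider the family (C2) through it. As
in the proof of Proposition~\ref{leaf}, this family has a member whose weight
appears in $R$ and whose newform $f_1$ satisfies $x_{f_1}\in U$. By
\eqref{rohrlich}, there is a character $\chi_1$ of large conductor with
$\cL_{\chi_1}(x_{f_1})\ne0$.

Let $\ell\ne p$ be a prime dividing the denominator of $\theta$. Choose a large
integer $k>2\sigma+2$ with $k\not\equiv k_0\bmod\ell$ which is $p$-adically close
to the weight of $f_1$. Let $h_1$ be the member of the family of weight $k$, and
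let $g$ be its newform. If $k$ is close enough to the weight of $f_1$, then
\[ x_g\in U\qquad\text{and}\qquad\cL_{\chi_1}(x_g)\ne0. \]
Put $u=(k-k_0)/Q\in\Zp$. The character $\xi_u$ has weight
$j^*=s_0-1+\theta(k-k_0)$. This lies in $\Zp$, but it is not an integer.

\emph{Step 2: the two refinements.} The pair $(h_1,1)$ is a refinement of $g$. Let
$\nu$ be the $p$-part of the character of $g$. If $\nu=1$, then $g$ has level
prime to $p$, since $\sigma\ne(k-2)/2$, and we let $h_2$ be its other
$p$-stabilization. If $\nu\ne1$, we let $h_2$ be the newform attached to
$g\otimes\nu^{-1}$; it has the same level as $g$ \cite{AL}. In both cases the
$U_p$-eigenvalues $\alpha_1$ and $\alpha_2$ of $h_1$ and $h_2$ satisfy
\[ v_p(\alpha_1)=\sigma,\qquad v_p(\alpha_2)=k-1-\sigma. \]
These two numbers are distinct, and both are less than $k-1$. So $(h_2,\nu)$ is a
second refinement of $g$. Write $G_1,e_1$ and $G_2,e_2$ for the functions attached
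to the two refinements, and put $\mathbf G=(G_1,G_2)$.

Let $\cW_1$ be the component of $\cW$ containing $\chi_1\xi_u$. By
\eqref{refined}, there are non-zero constants $c_1,c_2$ such that
\begin{equation}\label{critical}
 \mathbf G(\chi\epsilon^j)=\Lalg(g,\chi,j+1)\cdot
 \big(c_1e_1(\chi)^{-1},\,c_2e_2(\chi)^{-1}\big)
\end{equation}
whenever $0\le j\le k-2$, $\chi\epsilon^j\in\cW_1$ and $\chi$ has conductor at
least $p^2$. By Proposition~\ref{leaf} with $\chi'=\chi_1$, there are constants
$c_1',c_2'$ such that
\begin{equation}\label{extra}
 \mathbf G(\chi\xi_u)=\cL_\chi(x_g)\cdot
 \big(c'_1e_1(\chi)^{-1},\,c'_2e_2(\chi)^{-1}\big)
\end{equation}
whenever $\chi\xi_u\in\cW_1$ and $\chi$ has large conductor.

\emph{Step 3: a determinant with too many zeros.} Let $\eta$ be a character of
finite order in the identity component of $\cW$, and define a function on $\cW_1$
by
\[ \Delta_\eta(\xi)=G_1(\xi)\,G_2(\xi\eta)-G_1(\xi\eta)\,G_2(\xi). \]
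By (C1), it is $O(\log^{k-1})$. If the conductor of $\chi$ is large enough, then
$\chi\eta$ has the same conductor as $\chi$, and $a_{\chi\eta}=a_\chi$. So
$e_1(\chi\eta)=e_1(\chi)$ and $e_2(\chi\eta)=e_2(\chi)$. By \eqref{critical} and
\eqref{extra}, the function $\Delta_\eta$ therefore vanishes at all but finitely
many of the points of $\cW_1$ whose weight lies in the set
$J=\{0,1,\dots,k-2,j^*\}$.

Let $\gamma$ generate the subgroup $1+2p\Zp$ of $\Gamma$ topologically, so that
$\xi(\gamma)-1$ is a coordinate on $\cW_1$. For $j\in\Zp$, the function
$\log\xi(\gamma)-j\log\epsilon(\gamma)$ has simple zeros exactly at the points of
weight $j$, and it has the same growth as $\log$. The set $J$ has $k$ elements,
because $j^*\notin\ZZ$. So the product of $\Delta_\eta$ with some non-zero
polynomial is divisible by a product of $k$ such functions. Since Gauss norms are
multiplicative, a non-zero function with this property cannot be
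$O(\log^{k-1})$. Hence $\Delta_\eta=0$ for every $\eta$.

\emph{Step 4: the contradiction.} By \eqref{rohrlich}, we can choose characters
$\chi,\chi'\in\cW_1$ of finite order, with different conductors $p^m$ and
$p^{m'}$, both at least $p^2$, such that $\Lalg(g,\chi,1)$ and $\Lalg(g,\chi',1)$
are non-zero. Take $\eta=\chi'\chi^{-1}$. By \eqref{critical}, the equation
$\Delta_\eta(\chi)=0$ says that $e_1(\chi)e_2(\chi')=e_1(\chi')e_2(\chi)$. Taking
valuations gives
\[ (m-m')\big(v_p(\alpha_1)-v_p(\alpha_2)\big)=0, \]
which is false.
\end{proof}

The proof uses only the continuity of the functions $\cL_\chi$. So for odd $p$ the
twisted central values do not even have a continuous interpolation near
$x_{f_0}$.

\begin{remark}\label{f0exists}
Every $\fX_R$ contains a point $x_{f_0}$ as in Theorem~\ref{nonexistence}. Since
$\bar\rho$ is irreducible, the functor $W\mapsto H^1(Y(N),W)_\fm$ is exact on mod
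$p$ representations of $\GL_2(\FF_p)$, and it is non-zero on some irreducible
one. The multiplicity of this irreducible representation in the coefficient
system of weight $k$ tends to infinity as $k$ grows in a suitable class modulo
$p-1$. So does the number of newforms of weight $k$ and level prime to $p$
occurring in $\fX$, whereas the number of ordinary ones is bounded, by Hida
theory. Taking a large $k$ which also lies in $k_0+Q\Zp$, we obtain a non-ordinary
form in $\fX_R$. If its Hecke polynomial has a double root, we replace it by a
$p$-adically close eigenform of the same slope and much larger weight, which
exists by \cite{Col}.
\end{remark}

\end{document}
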